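\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Two-baseline test of T violation in neutrino oscillations\\
without knowledge of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing model-independent tests of time reversal (T) with two or three
baselines assume three neutrino states and need input on the oscillation
frequencies. We show that neither is necessary. T conservation implies
$\sqrt{F(2L)}\le4\sqrt{F(L)}+3\sqrt{F(0)}$, where $F$ is any transition
probability of three states with arbitrary non-unitary mixing, or
$F=1-P_{\mu\mu}-P_{\mu e}$ for any number of states with properly
normalized probabilities. The constants and the number of baselines are
optimal. Standard oscillations violate the bound for both signs of
$\sin\delta$, in our examples at larger $L/E$ than currently planned.
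For known frequencies we give the necessary and sufficient condition
for two arbitrary baselines, which strictly strengthens the $X_T$
inequality for T2HK and DUNE.
\end{abstract}

\maketitle

\textbf{Introduction.}
Whether leptons respect time reversal (T) and charge-parity (CP)
symmetry is a question that neutrino oscillations can
answer~\cite{Cabibbo}. A direct comparison of conjugate processes is
difficult, however. The Earth affects neutrinos and antineutrinos
differently~\cite{Wolfenstein}, and exchanging the initial and final
flavours calls for an intense high-energy $\nu_e$ beam. One therefore
usually fits the phase $\delta$ of the unitary three-flavour ($3\nu$)
model, and the conclusion depends on that model.

Schwetz and Segarra~\cite{SS1,SS2} proposed to establish T violation (TV)
from the dependence of the probabilities on the baseline $L$ at fixed
energy, allowing for non-standard interactions and non-unitary mixing of
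three states. Counting parameters, they require four baselines and a near
detector, or three baselines if a prior is imposed on the oscillation
frequencies. Chatterjee, Patra, Schwetz and Sharma~\cite{CPSS1} reduced
the number to two. Their observable $X_T$, the difference of the
appearance probabilities at DUNE and T2HK up to a near-detector
correction, cannot be negative if T is conserved. This holds for three
states whose frequencies satisfy certain positivity conditions, which
select energies of $0.80$--$0.92$~GeV for neutrinos and normal ordering.
Later work reaches higher significance by returning to the $3\nu$
model~\cite{CPSS2,CPSS3}.

In this letter we remove the input on the frequencies from the
two-baseline test, and then also the restriction to three states. We
determine the smallest possible number of baselines, and solve the case
of two baselines and known frequencies exactly. The framework is that of
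Ref.~\cite{SS1}, and the idea of using an inequality between two baselines
is due to Ref.~\cite{CPSS1}. All results below are analytic.

\bigskip\textbf{General description of flavour evolution.}
We consider a $\nu_\mu$ beam of energy $E$ and assume the following.

$(i)$ A finite number $n$ of states propagate with a hermitian Hamiltonian
$H$, with eigenvalues $\lambda_i$ and frequencies
$\omega_{ij}=\lambda_i-\lambda_j$.

$(ii)$ $H$ is constant along the path and common to all experiments.
Varying matter density is discussed in Refs.~\cite{SS2,Bitter,Barenboim}.

$(iii)$ The produced state $s$ and the detected states $d_\alpha$ are
common to all experiments. They need not be normalized, orthogonal, or
related to each other.

The energy dependence of $H$, $s$ and $d_\alpha$ is arbitrary. The
probabilities are $P_{\mu\alpha}=|A_\alpha|^2$, with
\begin{equation}\label{eq:amp}
 A_\alpha(L)=\langle d_\alpha|e^{-iHL}|s\rangle
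 =\sum_{i=1}^n c_i^\alpha e^{-i\lambda_iL}\,.
\end{equation}
We drop the flavour labels when only one channel is involved. For $n=3$
these are the first three assumptions of Ref.~\cite{SS1}. We do not adopt
its fourth one, that the frequencies are close to their standard values.

When $n$ is unrestricted we need one more condition, which says that the
$P_{\mu\alpha}$ are probabilities of mutually exclusive outcomes:

$(iii')$ $\langle s|s\rangle\le1$ and
$|d_\mu\rangle\langle d_\mu|+|d_e\rangle\langle d_e|\le1$.

This holds whenever the mixing matrix is unitary or a block of a unitary
matrix. It thus admits any number of sterile neutrinos, with any
frequencies and matter potentials.

T conservation means that $H$, $s$ and $d_\alpha$ are real in some
basis~\cite{SS2}. The $c_i$ are then real and $A(-L)=A(L)^*$. In general
$P(-L)$ is the probability of the time-reversed
process~\cite{Cabibbo,SS2}. For instance, $P_{\mu e}(-L)=P_{e\mu}(L)$ if
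production and detection states coincide.

\bigskip\textbf{The TV test.}
The starting point is that the amplitude at $2L$ contains the
time-reversed amplitude at $L$. Let $n=3$, and let $t_1,t_2,t_3$ be the
elementary symmetric polynomials of the phases $u_i=e^{-i\lambda_iL}$.
Each phase satisfies $u_i^2=t_1u_i-t_2+t_3u_i^{-1}$. Multiplying by $c_i$
and summing gives
\begin{equation}\label{eq:CH}
 A(2L)=t_1A(L)-t_2A(0)+t_3A(-L)\,.
\end{equation}
This is the Cayley--Hamilton theorem, a familiar tool for computing
oscillation probabilities~\cite{Ohlsson}. For every spectrum
$|t_1|,|t_2|\le3$ and $|t_3|=1$. Hence, if we define
\begin{equation}\label{eq:W}
 W[F]\equiv\sqrt{F(2L)}-4\sqrt{F(L)}-3\sqrt{F(0)}\,,
\end{equation}
the triangle inequality gives, with or without TV,
\begin{equation}\label{eq:asym}
 \sqrt{P(-L)}-\sqrt{P(L)}\ \ge\ W[P]\,.
\end{equation}
A positive $W[P]$ establishes TV and bounds its size from below.

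Eq.~\eqref{eq:CH} fails for $n>3$. Nevertheless, the same test works for
every $n$ when applied to the probability of finding neither $\nu_\mu$ nor
$\nu_e$,
\begin{equation}
 R(L)\equiv1-P_{\mu\mu}(L)-P_{\mu e}(L)\,.
\end{equation}

\textit{Result 1.} Assume $(i)$--$(iii)$. If T is conserved, then for all
$E$ and $L$
\begin{equation}\label{eq:main}
 \sqrt{F(2L)}\le4\sqrt{F(L)}+3\sqrt{F(0)}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $n=3$ and $F=P_{\mu\alpha}$;
\item[(b)] $n$ is arbitrary, $(iii')$ holds, and $F=R$.
\end{itemize}
Neither constant can be lowered. If in addition $d_\mu=s$ is a unit vector,
the 4 may be replaced by $2+2\sqrt{P_{\mu\mu}(L)}$.

Case (a) follows from Eq.~\eqref{eq:asym}, and the rest is proved in
Appendix~A. Without zero-distance effects, the test simply asks whether $F$
grows by more than a factor 16 when the baseline is doubled.

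Two properties make Eq.~\eqref{eq:main} robust. First, it survives
averaging. Let $\bar F=\int dE\,w(E)F$, with a weight $w\ge0$ in true
energy that is common to the three sites. Since $\sqrt{\bar F}$ is the
$L^2(w)$ norm of $\sqrt F$, the triangle inequality for this norm shows
that $\bar F$ also obeys Eq.~\eqref{eq:main}. No smoothness in energy is
needed. The same argument covers incoherent sums of channels, including a
constant term from heavy states that are averaged out at all three sites.

Second, suppose that at each of the three distances the amplitude is within
$\eta$ of that of one T-conserving three-state model. Then
\begin{equation}\label{eq:eta}
 W[P]\le(1+4+3)\eta=8\eta\,.
\end{equation}
This applies to additional states of any mass with
$\sum_{i>3}|c_i|\le\eta$. It also applies to density variations, or to a
baseline ratio different from 2, provided their effect on the amplitude can
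be bounded.

The next result shows that the bound detects generic TV.

\textit{Result 2.} Let $n=3$, $P(0)=0$,
$J\equiv{\rm Im}(c_1c_2^*)\ne0$, and let the $\lambda_i$ be distinct. If
$\omega_{21}/\omega_{32}$ is irrational, there are baselines at which $W[P]$
is arbitrarily close to
\begin{equation}\label{eq:B}
 B=\frac{4J^2}{|c_1c_2c_3|}>0\,.
\end{equation}
For any frequency ratio there is a baseline
$0<L\le2\pi/|\omega_{21}|+2\pi/|\omega_{32}|$ with
\begin{equation}\label{eq:Bfinite}
 W[P]\ge B-6\pi|c_1|\,|\omega_{21}/\omega_{32}|\,.
\end{equation}

The proof is in Appendix~B. In the $3\nu$ model the result applies both to
$P_{\mu e}$ and to $R=P_{\mu\tau}$. There $|J|$ is the modulus of the
Jarlskog invariant in matter, which is non-zero whenever the vacuum
invariant is~\cite{HS}. For a generic frequency ratio, every
$\delta\ne0,\pi$ can therefore be distinguished in principle from all
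T-conserving theories of case (a) or (b), using neutrinos only.

Finally, we ask how many baselines are needed.

\textit{Result 3.} Assume only $(i)$--$(iii)$, with $n\ge3$, and let
$N=\lfloor n/2\rfloor+1$. T conservation implies
\begin{align}
 \sqrt{P(NL)}\le{}&\sum_{k=1}^{N-1}\binom{2N}{N-k}\sqrt{P(kL)}\nonumber\\
 &+\frac12\binom{2N}{N}\sqrt{P(0)}\,,\label{eq:N}
\end{align}
and complex $c_i$ with $P(0)=0$ can violate this. Conversely, fix fewer
than $N$ baselines and generic frequencies. Then any values of $P$ at those
baselines are reproduced by real $c_i$, together with $P(0)=0$, or with any
$P(0)$ if $n$ is odd.

The proof is in Appendix~C. Two baselines are thus the minimum for three
states, even if the frequencies are known, and three baselines cover up to
five states. If $n$ is unrestricted, no finite number suffices, so a
condition such as $(iii')$ is unavoidable. With $(iii')$ the minimum is
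again two, since Appendix~C also excludes a one-baseline test.

\bigskip\textbf{Required baselines and energies.}
We illustrate Result~1 with $3\nu$ oscillations in vacuum, using the
parameters of Ref.~\cite{CPSS2}: $\sin^2\theta_{12}=0.307$,
$\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.561$,
$\Delta m^2_{21}=7.49\times10^{-5}$~eV$^2$ and
$\Delta m^2_{31}=2.53\times10^{-3}$~eV$^2$. Tab.~\ref{tab:1} follows from
the closed formulas in Appendix~B. At the third oscillation maximum the
refined bound, which uses $P_{\mu\mu}$, is violated. At the fourth,
appearance data alone give $W[P_{\mu e}]=0.305$.

\begin{table}[t]
\caption{Appearance probabilities in vacuum for $\delta=90^\circ$, with
$L$ at the third or fourth oscillation maximum. T conservation limits the
ratio to 16, or to the last line if $d_\mu=s$ is a unit vector.}
\label{tab:1}
\begin{tabular}{lcc}
\hline\hline
 & third & fourth\\
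\hline
$L/E$ [km/GeV] & 2490 & 3480\\
$P_{\mu e}(L)$ & 0.0058 & 0.00050\\
$P_{\mu e}(2L)$ & 0.083 & 0.156\\
$P_{\mu e}(2L)/P_{\mu e}(L)$ & 14 & 310\\
$4\big(1+\sqrt{P_{\mu\mu}(L)}\big)^2$ & 5.0 & 5.1\\
\hline\hline
\end{tabular}
\end{table}

This margin tolerates any one of the following: a near-detector limit as
weak as $P_{\mu e}(0)\le0.01$, additional states with $\eta\le0.038$, or an
rms spread of $1.9\%$ in $1/E$ (Appendix~B).

For $\delta=90^\circ$ and $270^\circ$ alike, Eq.~\eqref{eq:Bfinite}
guarantees baselines with $W[P_{\mu e}]>0.24$ and baselines with
$W[R]>0.07$. They can be long. The construction gives
$L/E\approx7\times10^3$~km/GeV for $R$ at $\delta=90^\circ$, and
$3\times10^4$~km/GeV for $P_{\mu e}$ at $\delta=270^\circ$. We know of no
planned pair of experiments that realizes any of these configurations.

For T2HK ($L_1=295$~km) and DUNE ($L_2=1300$~km) we therefore take $n=3$
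and known frequencies, as in Ref.~\cite{CPSS1}. If the three phases
$e^{-i\lambda_iL_1}$ are distinct, Eq.~\eqref{eq:CH} generalizes to
\begin{equation}\label{eq:interp}
 A(L_2)=a\,A(L_1)+b\,A(-L_1)+g\,A(0)\,.
\end{equation}
The coefficients, given in Eq.~\eqref{eq:abg}, are independent of the
mixing. Write $P_0,P_1,P_2$ for the probabilities at $0,L_1,L_2$, and define
real numbers $\sigma_\pm$ and $g_\pm$ by
\begin{equation}
 \sigma_\pm=|a|\pm|b|\,,\quad
 g_++ig_-=g\,e^{-i(\arg a+\arg b)/2}\,.
\end{equation}

\textit{Result 4.} The values $P_0,P_1,P_2$ are compatible with T
conservation if and only if
\begin{equation}\label{eq:iff}
 \sqrt{P_2}=\Big|\sqrt{P_1}\,\big(ae^{i\theta}+be^{-i\theta}\big)
 +g\sqrt{P_0}\Big|
\end{equation}
for some real $\theta$. In particular, for every $0\le\kappa<\sigma_-^2$,
T conservation implies
\begin{equation}\label{eq:lin}
 P_2\ge\kappa P_1-\kappa\left[\frac{g_+^2}{\sigma_+^2-\kappa}
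 +\frac{g_-^2}{\sigma_-^2-\kappa}\right]P_0\,.
\end{equation}

The proof is in Appendix~D. The $X_T$ test corresponds to $\kappa=1$. Its
conditions of validity, Eqs.~(5.5) and (5.6) of Ref.~\cite{CPSS2}, state
that $P_2-P_1$ is positive definite for real $c_i$ with $\sum_ic_i=0$. This
is equivalent to $\sigma_-^2>1$. Wherever $X_T$ applies, one can therefore
take $\kappa>1$ and exclude strictly more data. Where $0<\sigma_-^2\le1$,
the $X_T$ test is unavailable but Eq.~\eqref{eq:lin} still holds. A fit
with free real $c_i$, as in Ref.~\cite{SS1}, explores numerically the region
that Eq.~\eqref{eq:iff} describes in closed form.

As an example take $\omega_{21}L_2/2=0.32$ and
$(\omega_{31}+\omega_{32})L_2/4=3\pi/2$. These are close to the standard
values in matter for neutrinos and normal ordering at $E=0.84$~GeV. Then
$|a|=3.045$, $|b|=1.941$, $|g_+|=2.396$, $|g_-|<0.01$ and
$\sigma_-^2=1.219$, so that T conservation requires
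\begin{equation}\label{eq:DUNE}
 P_{\rm DUNE}\ge1.2\,P_{\rm T2HK}-0.3\,P_0\,.
\end{equation}
These numbers refer to fixed frequencies. For an energy bin, or a range of
frequencies, one must use a $\kappa$ that is allowed throughout and the
largest coefficient of $P_0$.

Eq.~\eqref{eq:interp} holds also for complex $c_i$, and so it bounds the
time-reversed probability itself:
\begin{equation}
 |b|\sqrt{P(-L_1)}\ge|a|\sqrt{P_1}-\sqrt{P_2}-|g|\sqrt{P_0}\,.
\end{equation}
In the example, finding $P_2=0.6\,P_1$ with negligible $P_0$ would show that
the time-reversed transition at the T2HK baseline is at least $36\%$ more
probable than the observed one, without a $\nu_e$ beam.

\bigskip\textbf{Summary.}
Measurements at $L$ and $2L$, together with a near detector, can establish
T violation with no information on the oscillation frequencies. For three
states the appearance channel suffices and the mixing is arbitrary. With
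the disappearance channel and normalized probabilities, the test holds for
any number of states. The constants in the bound are optimal, and one
baseline is never enough. The price of this generality is a baseline ratio
of two and, in our examples, large $L/E$ and good energy resolution. For
T2HK and DUNE the frequencies are still needed, and we have given the exact
criterion, which contains the $X_T$ test. We have not estimated event rates
and make no claim about the statistical significance attainable at a given
facility.

\newpage
\section*{Supplementary Material}

\subsection*{A. Proof of the bound for any number of states}

It is known from quantum state transfer that a real Hamiltonian links the
times $t$ and $2t$: perfect transfer at $t$ forces a perfect return at
$2t$~\cite{Kay}. We need a quantitative statement about leakage out of a
plane.

\textit{Lemma.} Let $H$ be real symmetric, $s$ a real unit vector, and $Q$ a
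real orthogonal projector with a two-dimensional kernel. Put
$\psi_k=e^{-iHkL}s$, $f_k=\|Q\psi_k\|$ and
$m=|\langle s|\psi_1\rangle|\le1$. Then
\begin{equation}\label{eq:lemma}
 f_2\le2(1+m)f_1+3f_0\,.
\end{equation}

\textit{Proof.} Choose a real orthonormal basis $p,p'$ of $\ker Q$ with
$p'\perp s$. Then $s=\langle p|s\rangle p+Qs$, so
\begin{equation}\label{eq:pf0}
 \big\|(1-|s\rangle\langle s|)p\big\|^2=1-\langle p|s\rangle^2=f_0^2\,.
\end{equation}
Adding a real constant to $H$ changes neither $f_k$ nor $m$. We use this
freedom to make $\langle p'|\psi_1\rangle$ real. The real vector
$v={\rm Im}\,\psi_1$ is then orthogonal to $p'$, and
\begin{equation}\label{eq:v}
 v=\xi p+Qv\,,\qquad|\xi|\le1\,,\qquad\|Qv\|\le f_1\,.
\end{equation}
The last inequality holds because $Qv={\rm Im}(Q\psi_1)$.

Now write $v=\tau s+v_\perp$, with $v_\perp=(1-|s\rangle\langle s|)v$. Since
$\tau={\rm Im}\langle s|\psi_1\rangle$, we have $|\tau|\le m$.
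Eqs.~\eqref{eq:pf0} and \eqref{eq:v} give $\|v_\perp\|\le f_0+f_1$.

As $H$ and $s$ are real, $\psi_{-1}=\psi_1^*$, and therefore
$\psi_1-\psi_{-1}=2i(\tau\psi_0+v_\perp)$. Applying $Qe^{-iHL}$ yields
\begin{equation}
 Q\psi_2=Q\psi_0+2i\tau\,Q\psi_1+2i\,Qe^{-iHL}v_\perp\,.
\end{equation}
Taking norms, $f_2\le f_0+2mf_1+2(f_0+f_1)$. $\square$

To obtain case (b) of Result~1 we use the standard Naimark dilation. The
real $2\times2$ matrix $G_{\alpha\beta}=\langle d_\alpha|d_\beta\rangle$,
with $\alpha,\beta=\mu,e$, has the same non-zero eigenvalues as the operator
in $(iii')$. Hence $1-G\ge0$. Add three dimensions on which $H$ vanishes. In
the first two, extend $d_\alpha$ by column $\alpha$ of $\sqrt{1-G}$. In the
third, extend $s$ by $\sqrt{1-\langle s|s\rangle}$. The amplitudes are
unchanged, $s$ is now a unit vector, and $d_\mu,d_e$ are orthonormal. With
$Q=1-|d_\mu\rangle\langle d_\mu|-|d_e\rangle\langle d_e|$ we have
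$f_k^2=R(kL)$, and Eq.~\eqref{eq:main} follows.

The lemma also contains case (a). The inequality is homogeneous, so we may
normalize $s$ and $d_\alpha$. For $n=3$ the projector
$Q=|d_\alpha\rangle\langle d_\alpha|$ has a two-dimensional kernel. In both
cases $m^2=P_{\mu\mu}(L)$ if $d_\mu=s$ is a unit vector, which proves the
refined bound.

For optimality take $\lambda=(-\omega,0,\omega)$ and
$c\propto(\frac12,-z,\frac12)$ with real $z$, so that
$A(\ell)\propto\cos\omega\ell-z$. For $z=1$ we have $A(0)=0$ and
\begin{equation}
 |A(2L)/A(L)|=2+2\cos\omega L\,.
\end{equation}
For $z=\cos\omega L$ we have $A(L)=0$ and
\begin{equation}
 |A(2L)/A(0)|=|1+2\cos\omega L|\,.
\end{equation}
These ratios tend to 4 and 3 as $\omega L\to0$. Such $c_i$ are proportional
to $s_id_i$ for suitable real unit vectors $s,d$. Choosing $d_\mu,d_e$
orthonormal and orthogonal to $d$ gives $R\propto|A|^2$, so the constants
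are optimal in case (b) too.

\subsection*{B. Violation by three-flavour oscillations}

We first prove Result~2. Since $\sum_ic_i=0$, we have
$|{\rm Im}(c_ic_j^*)|=|J|$ for all $i\ne j$. Consider the phases
$\hat u_i=c_i^*/c_i$. They satisfy $\sum_ic_i\hat u_i=0$ and
$|\hat u_i-\hat u_j|=2|J|/|c_ic_j|$. Consequently
\begin{align}
 \Big|\sum_ic_i\hat u_i^2\Big|
 &=\Big|\sum_ic_i(\hat u_i-\hat u_1)(\hat u_i-\hat u_2)\Big|\nonumber\\
 &=|c_3|\,|\hat u_3-\hat u_1|\,|\hat u_3-\hat u_2|=B\,.
\end{align}
If $e^{-i\lambda_iL}=\hat u_i$ up to a common phase, then $P(L)=0$,
$P(2L)=B^2$ and $W[P]=B$. For an irrational frequency ratio, the points
$(\omega_{21}L,\omega_{32}L)$ with $L>0$ are dense modulo $2\pi$ by
Kronecker's theorem. The first claim follows by continuity.

For the second claim, choose $L_*$ with
$e^{-i\omega_{21}L_*}=\hat u_2/\hat u_1$ and
$0<L_*-\pi/|\omega_{32}|\le2\pi/|\omega_{21}|$. Within a distance
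$\pi/|\omega_{32}|$ of $L_*$ there is an $L$ with
$e^{-i\omega_{32}L}=\hat u_3/\hat u_2$. Up to a common factor, the phases at
$L$ are $(\hat u_1e^{i\epsilon},\hat u_2,\hat u_3)$ with
$|\epsilon|\le\pi|\omega_{21}/\omega_{32}|$. Hence
$|A(L)|\le|c_1\epsilon|$ and $|A(2L)|\ge B-2|c_1\epsilon|$, which gives
Eq.~\eqref{eq:Bfinite}.

In the $3\nu$ model in vacuum $c_i^\alpha=U_{\mu i}^*U_{\alpha i}$, where
$U$ is the lepton mixing matrix. For the parameters in the main text and
$\cos\delta=0$, we have $|J|=0.033205$, $\omega_{21}/\omega_{32}=0.03051$
and
\begin{align}
 |U_{\mu i}|^2&=(0.14333,\ 0.30802,\ 0.54866)\,,\nonumber\\
 |c_i^e|^2&=(0.097140,\ 0.092481,\ 0.012070)\,,\nonumber\\
 |c_i^\tau|^2&=(0.025644,\ 0.120662,\ 0.235562)\,.
\end{align}
The right-hand side of Eq.~\eqref{eq:Bfinite} is $0.424-0.179$ for
$P_{\mu e}$ and $0.163-0.092$ for $R=P_{\mu\tau}$. The quoted values of $L/E$
follow from $\omega_{21}L_*/2=-\arg(c_1c_2^*)$ modulo $\pi$. For
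$\delta=90^\circ$, $J$ is positive in the $e$ channel and negative in the
$\tau$ channel.

For Tab.~\ref{tab:1}, choose the zero of energy such that
\begin{equation}\label{eq:gauge}
 \lambda_1L=-\phi\,,\qquad\lambda_2L=\phi\,,\qquad\lambda_3L=2\Delta\,.
\end{equation}
We define the $k$th maximum by $\Delta=(k-\frac12)\pi$. With $q=c_1-c_2$,
the amplitudes there are
\begin{align}
 A(L)&=-c_3(1+\cos\phi)+iq\sin\phi\,,\nonumber\\
 A(2L)&=c_3(1-\cos2\phi)+iq\sin2\phi\,.
\end{align}
Using ${\rm Im}(c_3^*q)=-2J$, we find
\begin{align}
 \frac{P(L)}{4\cos^2\frac\phi2}
 &=|c_3|^2\cos^2\tfrac\phi2+|q|^2\sin^2\tfrac\phi2-2J\sin\phi\,,\nonumber\\
 \frac{P(2L)}{4\sin^2\phi}
 &=|c_3|^2\sin^2\phi+|q|^2\cos^2\phi+2J\sin2\phi\,,
\end{align}
where $|q|^2=2|c_1|^2+2|c_2|^2-|c_3|^2$. The table follows from
$\phi=0.23601$ for $k=3$ and $\phi=0.33041$ for $k=4$. At these points
Eq.~\eqref{eq:amp} gives $P_{\mu\mu}(L)=0.0135$ and $0.0177$.

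In vacuum, changing $1/E$ by a factor $1+x$ changes $A(L)$ by at most
$C|x|$ and $A(2L)$ by at most $2C|x|$, with
\begin{equation}
 C=(|c_1|+|c_2|)\phi+2\Delta|c_3|\,.
\end{equation}
Averaging over a spectrum therefore lowers $W$ by at most $6Cx_{\rm rms}$.
At the fourth maximum $C=2.62$, and $W$ stays positive for
$x_{\rm rms}\le0.019$.

\subsection*{C. Minimal number of baselines}

Since $n\le2N-1$, we may take $n=2N-1$ by adding a state with $c_i=0$ if
necessary. Expand $\prod_i(z-u_i)=\sum_r\beta_rz^r$. The leading coefficient
is 1 and $|\beta_r|\le\binom{2N-1}{r}$. Setting $z=u_i$, multiplying by
$c_iu_i^{1-N}$ and summing over $i$ gives
\begin{equation}
 \sum_{k=1-N}^{N}\beta_{N-1+k}\,A(kL)=0\,.
\end{equation}
Under T conservation $|A(-kL)|=|A(kL)|$. Eq.~\eqref{eq:N} then follows from
\begin{equation}
 \binom{2N-1}{N-1+k}+\binom{2N-1}{N-1-k}=\binom{2N}{N-k}\,.
\end{equation}
For $n\ge3$ we have $n\ge N+1$. If the $u_i$ are distinct, the Vandermonde
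system $A(0)=\dots=A((N-1)L)=0$, $A(NL)\ne0$ has a complex solution, and it
violates Eq.~\eqref{eq:N}.

For the converse, take $M<N$ distinct baselines $L_r>0$, so that $n\ge2M$.
Consider the real-linear map
\begin{equation}
 c\in\mathbb R^n\mapsto\big(A(0),A(L_1),\dots,A(L_M)\big)
 \in\mathbb R\times\mathbb C^M .
\end{equation}
The $2M+1$ functions $1$, $\cos\lambda L_r$, $\sin\lambda L_r$ of $\lambda$
are analytic and linearly independent. For generic $\lambda_i$ the map
therefore has rank $\min(n,2M+1)$. If $n\ge2M+1$, which includes all odd
$n$, it is onto. If $n=2M$, its image is a hyperplane
\begin{equation}
 y_0A(0)+\sum_r{\rm Re}\big[y_r^*A(L_r)\big]=0\,.
\end{equation}
For any prescribed $P_r\ge0$, this hyperplane contains the point $A(0)=0$,
$A(L_r)=i\sqrt{P_r}\,e^{i\arg y_r}$. This proves Result~3.

One baseline is also insufficient under $(iii')$. Let $s$ and $s'$ be the
real unit vectors $(\sqrt{P_{\mu\mu}},\sqrt{P_{\mu e}},\sqrt R)$ formed from
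the data at 0 and at $L$, and let $d_\mu,d_e$ be the first two basis
vectors. If $s=s'$, take $H=0$. Otherwise let $H$ be $\pi/L$ times the
projector on $s-s'$. Then $e^{-iHL}$ is the reflection that maps $s$ to
$s'$, so this T-conserving model reproduces the data.

\subsection*{D. Two baselines with known frequencies}

Let $\phi_r,\Delta_r$ be the phases of Eq.~\eqref{eq:gauge} at $L_r$, and
define
\begin{gather}
 \rho=\frac{\sin\phi_2}{\sin\phi_1}\,,\qquad
 h=\frac{e^{-2i\Delta_2}-\cos\phi_2+i\rho\sin2\Delta_1}
 {\cos2\Delta_1-\cos\phi_1}\,,\nonumber\\
 a=\frac{h+\rho}2\,,\quad b=\frac{h-\rho}2\,,\quad
 g=\cos\phi_2-h\cos\phi_1\,.\label{eq:abg}
\end{gather}
The denominators are non-zero because the phases at $L_1$ are distinct.
Substituting each eigenvalue verifies
\begin{equation}
 e^{-i\lambda_iL_2}=h\cos\lambda_iL_1-i\rho\sin\lambda_iL_1+g\,.
\end{equation}
Summing with weights $c_i$ gives Eq.~\eqref{eq:interp}.

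Three distinct points on a circle are not collinear, so
$c\mapsto(A(0),A(L_1))$ is a bijection from $\mathbb R^3$ to
$\mathbb R\times\mathbb C$. Up to an overall sign, the real $c_i$ that
reproduce $P_0$ and $P_1$ are thus exactly those with $A(0)=\sqrt{P_0}$ and
$A(L_1)=\sqrt{P_1}e^{i\theta}$, for arbitrary $\theta$. Inserting
$A(-L_1)=A(L_1)^*$ in Eq.~\eqref{eq:interp} proves that
Eq.~\eqref{eq:iff} is necessary and sufficient.

Next write $x_++ix_-=A(L_1)e^{i(\arg a-\arg b)/2}$. Then
\begin{equation}\label{eq:diag}
 P_1=\sum_\pm x_\pm^2\,,\qquad
 P_2=\sum_\pm\big(\sigma_\pm x_\pm+g_\pm\sqrt{P_0}\big)^2 .
\end{equation}
For $\kappa<\sigma_\pm^2$, the minimum over $x_\pm$ of
$(\sigma_\pm x_\pm+g_\pm\sqrt{P_0})^2-\kappa x_\pm^2$ is
$-\kappa g_\pm^2P_0/(\sigma_\pm^2-\kappa)$. Adding the two terms gives
Eq.~\eqref{eq:lin}. Eq.~\eqref{eq:diag} also shows that $P_2-P_1$ is
positive definite at $P_0=0$ exactly when $\sigma_-^2>1$.

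In the example of the main text $\phi_1=0.072615$ and $\Delta_1=1.06935$.
This gives $\rho=4.3358$, $h=1.2697-2.3809\,i$ and $g=-0.3171+2.3746\,i$,
from which Eq.~\eqref{eq:DUNE} follows with $\kappa=1.2$.

\end{document}
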